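\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ul}{\underline}

\begin{document}

\title{Liaison of transversal sums by moving the first link}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification:} 13C40, 14M06.}

\begin{abstract}
Johnson and Mantero bounded the ideals in the liaison class of a transversal sum $I+J$ in terms of $J$ and the liaison class of $I$. We give a short proof of their theorem which does not use the theory of generic and universal linkage. It rests on the fact that, in order to bound the last ideal in a sequence of links, one may take the first link to be general. Flat extensions and hypersurface sections are then handled by one induction on the number of links.
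\end{abstract}

\maketitle

\section{Introduction}

In a Gorenstein local ring, a {\em direct link} is a pair of proper ideals $I,I'$ with $I'=(\ul\alpha):I$ and $I=(\ul\alpha):I'$ for some regular sequence $\ul\alpha$. The ideals reached from $I$ by finitely many direct links form its {\em linkage} (or {\em liaison}) {\em class}, and $I$ is called {\em licci} when this class contains a complete intersection. To tell classes apart, Johnson and Mantero \cite{JM} introduced the ideal $\int I$. It is the unit ideal when $I$ is licci, and the sum of all members of the class of $I$ otherwise. Their main theorem \cite[4.1]{JM} is the containment
$$\int (I+J)\subseteq \Big(\int I\Big)+J$$
for transversal Cohen--Macaulay ideals of a regular local ring containing an infinite field, where $J$ is deformable to a generic complete intersection. This paper gives a simpler proof under the same hypotheses (Theorem~\ref{main}).

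The proof in \cite{JM}, the only one we know of, first characterizes $\int I$ by means of the tower of universal links of $I$, using results of Huneke and Ulrich \cite{SOL,AL} and of Polini and Ulrich \cite{PU}. From this it derives a formula for flat extensions and then, by computing universal links, a formula for hypersurface sections. The theorem follows after two deformations, a passage to the algebraic closure, and a determination of the associated primes of a complete tensor product.

Our idea is to vary only the first link of a given sequence and to let the others follow. This shows that the first link may be taken from any Zariski dense set (Proposition~\ref{move}). For a hypersurface section of $I$ in a flat extension, a suitable dense set consists of hypersurface sections of links of $I$. Induction on the number of links therefore gives both formulas at once (Theorem~\ref{hyp} and Corollary~\ref{equal}), and the rings stay fixed throughout the induction. The main theorem then takes one deformation and one localization. The only result on linkage that we quote is the basic theorem of Peskine and Szpiro on links of Cohen--Macaulay ideals.

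Several ingredients come from earlier work, although all are proved here. The lifting of links to a deformation is due to Huneke and Ulrich \cite[2.16]{SOL}. Proposition~\ref{move} is modeled on the specialization of generic links in \cite[2.17]{SOL}, \cite[2.2]{AL} and the proof of \cite[1.4]{PU}. The shape of a general link of a hypersurface section was found by Huneke and Ulrich, as recalled in the proof of \cite[3.1]{JM}. Finally, the strategy of Section~4, to separate the variables of $I$ and $J$ and to localize where $J$ is a complete intersection, is that of Johnson and Mantero.

\section{Preliminaries}

All rings are Noetherian. An ideal $K$ of a local ring $T$ is called Cohen--Macaulay (CM) when $T/K$ is. As in \cite{JM}, CM ideals are taken to have positive codimension. They are also proper, except that in this section the unit ideal is counted as CM of every codimension.

An ideal is a {\em generic complete intersection} when its localization at each associated prime is generated by a regular sequence. An ideal $J$ of a local ring $R$ is {\em deformable to a generic complete intersection} when $R=S/(\ul t)$ and $J=J'R$, where $S$ is local, $J'\subseteq S$ is a generic complete intersection, and $\ul t$ is regular on both $S$ and $S/J'$. Following \cite{JM}, if $R$ is an algebra over a field then $S$ is required to be one too.

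We use the following classical facts.
\begin{enumerate}
\item[(L)] Let $K$ be a proper CM ideal of codimension $c$ in a Gorenstein local ring, and let $\ul\alpha$ be a regular sequence of length $c$ with $(\ul\alpha)\subsetneq K$. Then $(\ul\alpha):K$ is CM of codimension $c$ and is directly linked to $K$ \cite[1.3]{PS}.
\item[(E)] If $M$ is a maximal CM module over a Gorenstein local ring $A$, then $\operatorname{Ext}^i_A(M,A)=0$ for $i>0$ \cite[3.3.10]{BH}.
\item[(F)] Let $(R,\m)\to T$ be a local homomorphism. If it is flat, then $\dim T=\dim R+\dim T/\m T$, and $T$ is CM if and only if $R$ and $T/\m T$ are. If $R$ is regular, $T$ is CM and this dimension formula holds, then it is flat \cite[15.1, 23.1, 23.3]{M}.
\end{enumerate}

Allowing the unit ideal in a sequence of links removes the need to treat licci ideals separately.

\begin{define}
Let $T$ be a Gorenstein local ring. A sequence in $T$ is {\em admissible} if it is regular or contains a unit. Let $K$ be a CM ideal of codimension $c$. A {\em chain of length $n$ from $K$} consists of ideals
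$$K_0=K,\qquad K_{i+1}=(\ul\alpha_i):K_i\quad (0\le i<n),$$
where each $\ul\alpha_i\subseteq K_i$ is an admissible sequence of $c$ elements.
\end{define}

By (L), every term of a chain is CM of codimension $c$. Chains are preserved by localization and by completion. Suppose that $K$ is proper. Then a chain from $K$ is a sequence of direct links as long as its terms are proper, and the term preceding the first unit ideal, if there is one, is a complete intersection. Conversely, a sequence of direct links from $K$ is a chain, and it can be continued to the unit ideal if it ends in a complete intersection. Thus, whether or not $K$ is licci,
$$\int K=\text{the sum of all terms of all chains from }K.$$

\begin{lem}\label{colon}
Let $P$ be a Gorenstein local ring, $L$ a CM ideal of codimension $c$, and $\ul\alpha\subseteq L$ a sequence of $c$ elements. If $\ul\alpha,\ul t$ is admissible, then
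$$(\ul\alpha,\ul t):L=((\ul\alpha):L)+(\ul t).$$
\end{lem}

\begin{proof}
We may assume that $\ul\alpha,\ul t$ is regular, since otherwise both sides equal $P$. The module $M=P/L$ is zero or maximal CM over the Gorenstein ring $A=P/(\ul\alpha)$. The ideal $(\ul t)A$ has a finite free resolution over $A$, so (E) gives $\operatorname{Ext}^1_A(M,(\ul t)A)=0$. Hence $\operatorname{Hom}_A(M,A)\to\operatorname{Hom}_A(M,A/(\ul t)A)$ is onto. This is the natural map from $((\ul\alpha):L)/(\ul\alpha)$ to $((\ul\alpha,\ul t):L)/(\ul\alpha,\ul t)$.
\end{proof}

\begin{lem}\label{lift}
Let $\pi:P\to T$ be a surjection of Gorenstein local rings whose kernel is generated by a regular sequence $\ul t$. Suppose that $L$ and $\pi(L)$ are both CM ideals of codimension $c$.
\begin{enumerate}
\item[(a)] Let $L_0=L$ and $L_{i+1}=(\ul a_i):L_i$, where $\ul a_i\subseteq L_i$ has $c$ elements. If every $\pi(\ul a_i)$ is admissible, then the $L_i$ form a chain, and the $\pi(L_i)$ form the chain defined by the sequences $\pi(\ul a_i)$.
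\item[(b)] If $L$ is proper, then $\int\pi(L)\subseteq\pi(\int L)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), both $\ul a_i,\ul t$ and $\ul a_i$ are admissible. So the $L_i$ form a chain, and Lemma~\ref{colon} says that $\pi(L_{i+1})=(\pi(\ul a_i)):\pi(L_i)$. For (b), take a chain from $\pi(L)$ and lift its sequences one at a time, the $i$-th to $L_i$. By (a), this produces a chain from $L$ that maps onto the given one.
\end{proof}

We now come to the key step. Let $(T,\n,\ell)$ be a Gorenstein local ring, and let a bar denote reduction modulo $\n$. We call a set $\mathcal B$ of $c\times r$ matrices over $T$ {\em dense} if no nonzero polynomial over $\ell$ in $cr$ variables vanishes at $\overline B$ for all $B\in\mathcal B$.

\begin{prop}[Moving the First Link]\label{move}
Let $K$ be a CM $T$-ideal of codimension $c$, generated by the entries of a column $\ul f$ of length $r$. Let $\mathcal B$ be a dense set of $c\times r$ matrices, $D$ a $T$-ideal, and $n\ge1$. Suppose that $K_n\subseteq D$ for every chain of length $n$ from $K$ in which $\ul\alpha_0=B\ul f$ with $B\in\mathcal B$. Then $K_n\subseteq D$ for every chain of length $n$ from $K$.
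\end{prop}

\begin{proof}
Fix a chain $K_0,\dots,K_n$ from $K$ with sequences $\ul\alpha_i$, and write $\ul\alpha_0=A\ul f$. Let $X$ be a $c\times r$ matrix of variables. In $T[X]$ we set
$$L_0=KT[X],\qquad \ul a_0=X\ul f,\qquad L_{i+1}=(\ul a_i):L_i,$$
where for $1\le i<n$ the $c$ elements $\ul a_i\subseteq L_i$ are still to be chosen. For any $c\times r$ matrix $B$ over $T$, Lemma~\ref{lift}(a) applies to the evaluation map $T[X]_{(\n,X-B)}\to T$. As colons commute with localization, it gives:
\begin{enumerate}
\item[$(*)$] if $\ul a_0(B),\dots,\ul a_{i-1}(B)$ are admissible, then $L_0(B),\dots,L_i(B)$ is the chain from $K$ that they define.
\end{enumerate}
Taking $B=A$, we see inductively that $L_i(A)=K_i$, and we choose $\ul a_i\subseteq L_i$ with $\ul a_i(A)=\ul\alpha_i$.

We claim that for each $i$ there is $u_i\in T[X]\setminus\n T[X]$ such that $\ul a_i(B)$ is admissible whenever $u_i(B)$ is a unit. If some entry of $\ul a_i$ lies outside $\n T[X]$, let $u_i$ be that entry. Otherwise $\ul\alpha_i$ is a regular sequence, and we extend it to a system of parameters $\ul\alpha_i,\ul w$ of $T$. Then $\ul a_i,\ul w,X-A$ is a system of parameters of the CM ring $T[X]_{(\n,X-A)}$, in which $(\ul a_i,\ul w)$ therefore has height $\dim T$. The prime $\n T[X]$ has the same height and contains $(\ul a_i,\ul w)$, so it is minimal over this ideal. Hence $u_i\n^e\subseteq(\ul a_i,\ul w)$ for some $e$ and some $u_i\notin\n T[X]$. If $u_i(B)$ is a unit, then $\n^e\subseteq(\ul a_i(B),\ul w)\subseteq\n$, so $\ul a_i(B)$ is part of a system of parameters. This proves the claim.

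Let $u=u_0\cdots u_{n-1}$. By $(*)$ and the hypothesis, $L_n(B)\subseteq D$ for every $B\in\mathcal B$ with $\overline u(\overline B)\ne0$. Suppose that some $p\in L_n$ is not in $DT[X]$. Its coefficients generate a nonzero submodule $V$ of $T/D$, and Nakayama's lemma provides a nonzero $T$-linear map $\lambda:V\to\ell$. Applying $\lambda$ to the coefficients gives a nonzero polynomial $p^\lambda\in\ell[X]$. By density, $\overline u\,p^\lambda$ is nonzero at $\overline B$ for some $B\in\mathcal B$. Then $p(B)\in D$, whereas $\lambda(p(B)+D)=p^\lambda(\overline B)\neq0$, a contradiction. So $L_n\subseteq DT[X]$, and $K_n=L_n(A)\subseteq D$.
\end{proof}

\section{Liaison of hypersurface sections in flat extensions}

In this section $(R,\m)\to(T,\n)$ is a flat local homomorphism of Gorenstein local rings, and $R/\m$ is infinite. By (F), a CM ideal of $R$ extends to a CM ideal of $T$ of the same codimension.

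\begin{thm}\label{hyp}
Let $I$ be a CM $R$-ideal, and let $\ul y=y_1,\dots,y_h$, with $h\ge0$, be a sequence in $\n$ that is regular on $T/IT$. Then
$$\int(IT,\ul y)\subseteq\Big(\int I\Big)T+(\ul y).$$
\end{thm}

\begin{proof}
There is nothing to prove if $I$ is licci. Let $g$ be the codimension of $I$, so that $K=(IT,\ul y)$ is CM of codimension $g+h$, and let $D$ be the right-hand side. We show by induction on $n$, for all non-licci $I$ and all $\ul y$ at once, that $K_n\subseteq D$ for every chain of length $n$ from $K$. This is clear for $n=0$.

Let $n\ge1$, and let $\ul f$ be a column of $r$ generators of $I$. Let $\mathcal B$ be the set of $(g+h)\times(r+h)$ matrices {\em with entries in $R$} whose lower right $h\times h$ block is invertible. Since $R/\m$ is an infinite subfield of $T/\n$, this set is dense. By Proposition~\ref{move} we may assume that $\ul\alpha_0=B\binom{\ul f}{\ul y}$ with $B\in\mathcal B$. Invertible row operations over $R$ bring $B$ to the form $\left(\begin{smallmatrix}B_1&0\\B_2&1\end{smallmatrix}\right)$. Therefore
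$$(\ul\alpha_0)=(\ul\beta,\ul z),\qquad\text{where }\ \ul\beta=B_1\ul f\subseteq I\ \text{ and }\ \ul z=\ul y+B_2\ul f.$$
The sequence $\ul\beta,\ul z$ is $T$-regular, so $\ul\beta$ is $R$-regular by faithful flatness. As $I$ is not a complete intersection, $H=(\ul\beta):_RI$ is a direct link of $I$. In particular $H$ is CM and not licci, and $\int H=\int I$. Since $K=(IT,\ul z)$, Lemma~\ref{colon} and flatness give
$$K_1=(\ul\beta,\ul z):IT=(HT,\ul z).$$
This ideal has codimension $g+h$, so $\ul z$ is regular on the CM ring $T/HT$. The induction hypothesis, applied to the chain $K_1,\dots,K_n$, now yields
\[K_n\subseteq\Big(\int H\Big)T+(\ul z)=D.\qedhere\]
\end{proof}

The next section needs only this containment. For completeness we prove the opposite one, which recovers the hypersurface section formula \cite[3.1]{JM} when $T=R$ and $h=1$.

\begin{cor}\label{equal}
Equality holds in Theorem~\ref{hyp}.
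\end{cor}

\begin{proof}
We show by induction on $n$ that $I_nT\subseteq\int(IT,\ul y)$ for every chain $I_0,\dots,I_n$ from $I$. Let $n\geq 1$ and $I_1=(\ul\beta):I$. We choose $z_j\in y_j+IT$ successively so that $\ul\beta,z_1,\dots,z_j$ is regular. This is possible by prime avoidance for cosets \cite[Theorem 124]{K}: an associated prime of $(\ul\beta,z_1,\dots,z_{j-1})$ has height $g+j-1$, so it does not contain $(IT,y_1,\dots,y_j)$, and hence does not contain $(IT,y_j)$. By Lemma~\ref{colon}, the ideals $(IT,\ul y)$ and $(I_1T,\ul z)$ form a chain. If $I_1=R$, then $\int(IT,\ul y)=T$. Otherwise $\ul z$ is regular on $T/I_1T$ as above, and by induction $I_nT\subseteq\int(I_1T,\ul z)=\int(IT,\ul y)$.
\end{proof}

\section{Liaison of transversal sums}

We turn to the theorem of Johnson and Mantero. Ideals $I$ and $J$ of a regular local ring are called {\em transversal} when $I\cap J=IJ$.

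\begin{thm}[{\cite[4.1]{JM}}]\label{main}
Suppose that the regular local ring $(R,\m)$ contains an infinite field. If $I$ and $J$ are transversal CM ideals of $R$ and $J$ is deformable to a generic complete intersection, then
$$\int(I+J)\subseteq\Big(\int I\Big)+J.$$
\end{thm}

Let $g$ and $h$ be the codimensions of $I$ and $J$. We first recall why $I+J$ is CM of codimension $g+h$. Transversality means that $\operatorname{Tor}_1^R(R/I,R/J)=0$. For finitely generated modules over a regular local ring, this forces all higher Tor modules to vanish \cite{A,Li}. So at any prime containing $I+J$, the tensor product of the minimal free resolutions of $R/I$ and $R/J$ is a minimal free resolution of $R/(I+J)$, of length $g+h$. The assertion follows from the Auslander--Buchsbaum formula, applied at the minimal primes of $I+J$ and at $\m$.

\begin{proof}[Proof of Theorem~\ref{main}]
We reduce to the case of a flat family, which is Proposition~\ref{flat} below.

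Let $J'\subseteq S$ be a generic complete intersection that deforms $J$. Then $S$ is regular and $J'$ is CM of codimension $h$. The minimal primes of $J'\widehat S$ contract to minimal primes of $J'$, so $J'\widehat S$ is again a generic complete intersection. Replacing $S$ and $J'$ by their completions, we have a surjection $\rho:S\to\widehat R$ with $\rho(J')=J\widehat R$. Choose a coefficient field $k$ of $S$, identify it with its image under $\rho$, and write $\widehat R=k[[x_1,\dots,x_d]]$ with $d=\dim R$. Set
$$T=S[[X_1,\dots,X_d]],\qquad N=J'T,$$
and make $T$ an $R$-algebra through the $k$-algebra map $\widehat R\to T$, $x_i\mapsto X_i$. By (F), both $T$ and $T/N$ are flat over $R$, with closed fibers $S$ and $S/J'$. The associated primes of $\m T+N$ are the primes $\m T+qT$ with $q\in\operatorname{Ass}(S/J')$, and $N$ is a complete intersection at each of them because $J'_q$ is one. By Proposition~\ref{flat}, the ideal $L=IT+N$ is CM of codimension $g+h$, and $\int L\subseteq(\int I)T+N$.

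Extend $\rho$ to $\pi:T\to\widehat R$ by $X_i\mapsto x_i$. This is a surjective $R$-algebra map of regular local rings, so its kernel is generated by a regular sequence. Moreover $\pi(L)=(I+J)\widehat R$ is CM of codimension $g+h$. Since chains are preserved by completion, Lemma~\ref{lift}(b) gives
$$\Big(\int(I+J)\Big)\widehat R\ \subseteq\ \int\pi(L)\ \subseteq\ \pi\Big(\int L\Big)\ \subseteq\ \Big(\Big(\int I\Big)+J\Big)\widehat R.$$
Contracting to $R$ proves the theorem.
\end{proof}

It remains to treat a flat family. Here the rings need not be regular or contain a field.

\begin{prop}\label{flat}
Let $(R,\m)\to T$ be a flat local homomorphism of Gorenstein local rings with $R/\m$ infinite. Let $I\subseteq R$ and $N\subseteq T$ be CM ideals of codimensions $g$ and $h$. Suppose that $T/N$ is flat over $R$, and that $N$ is a complete intersection locally at each associated prime of $\m T+N$. Then $L=IT+N$ is CM of codimension $g+h$, and
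$$\int L\subseteq\Big(\int I\Big)T+N.$$
\end{prop}

\begin{proof}
The flat maps $R\to T/N$ and $R/I\to T/L$ have the same closed fiber, so the first assertion follows from (F).

By Krull's intersection theorem, it suffices to prove that $\int L\subseteq CT+N$ for $C=(\int I)+\m^e$ and all $e\ge1$. This may be checked locally at each associated prime $Q$ of $CT+N$. Tensoring a composition series of $R/C$ with the flat module $T/N$ gives a filtration of $T/(CT+N)$ whose factors are all $T/(\m T+N)$. Hence $Q$ is associated to $\m T+N$. It follows that $R\to T_Q$ is flat and local, and that $N_Q$ is generated by $h$ elements $\ul y$. These are regular on the CM ring $T_Q/IT_Q$, because $L_Q=(IT_Q,\ul y)$ has codimension $g+h$. Since chains localize, Theorem~\ref{hyp} gives
\[\Big(\int L\Big)_Q\subseteq\int(IT_Q,\ul y)\subseteq\Big(\int I\Big)T_Q+(\ul y)\subseteq(CT+N)_Q.\qedhere\]
\end{proof}

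\begin{rem}
{\em The same argument covers the version for joins \cite[4.6]{JM}, on which the enumeration of liaison classes of ruled joins in that paper is based. There $R$ and $S$ are complete Gorenstein local $k$-algebras with infinite residue field $k$, the ideals $I\subseteq R$ and $J\subseteq S$ are CM, and $J$ deforms to a generic complete intersection $J'$ in a complete $k$-algebra $S'$. Apply Proposition~\ref{flat} to $T=R\mathbin{\widehat\otimes}_kS'$ and $N=J'T$, and then Lemma~\ref{lift}(b) to $T\to R\mathbin{\widehat\otimes}_kS$. The result is $\int(I,J)\subseteq(\int I,\,J)$ in $R\mathbin{\widehat\otimes}_kS$.}
\end{rem}

\end{document}
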